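\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}\newcommand{\C}{\mathcal C}\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathrm m}\newcommand{\HH}{\mathrm H}
\newcommand{\Hout}{\mathrm H^{\mathrm{out}}_{\mathrm m}}
\newcommand{\fs}{\mathfrak s}\newcommand{\fn}{\mathfrak n}\newcommand{\fe}{\mathfrak e}
\newcommand{\dth}{\partial_\theta}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\AS}{AS}

\begin{document}

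\title[Outer actions of abelian groups]{Outer Actions of a Countable Abelian Group\\ on Approximately Finite Dimensional Factors,\\ The Invariants in Every Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katayama and Takesaki computed the outer conjugacy invariants of outer actions of a free abelian group on the AFD factor of type III$_\lambda$, $0<\lambda<1$, when the modular part is a diagonal subgroup. We compute them for every countable abelian group, every subgroup and every AFD factor, type III$_0$ included. Once the modulus and the modular invariant are fixed, the classes correspond bijectively to the solutions of an explicit list of identities for an alternating tricharacter and a family of scalar Connes obstructions. A criterion in two variables decides whether a solution exists. It can fail in type III$_0$ and in no other type. In type III$_\lambda$ we obtain the modular obstruction group in closed form.
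\end{abstract}

\maketitle

\noindent
\S0. Introduction.\\
\S1. The modular obstruction and the group $P$.\\
\S2. Asymmetrization and the Connes obstruction.\\
\S3. Resolution by a nilpotent group.\\
\S4. Completeness and range of the invariants.\\
\S5. The type III$_\lambda$ case.\\
\S6. Examples of type III$_0$.\\
\S7. Concluding remark.

\setcounter{section}{-1}
\section{Introduction}

Following the work of Connes, Jones and Ocneanu, \cite{Cnn,Jn,Ocn}, Katayama and Takesaki classified the outer actions of a countable amenable group $G$ on an approximately finite dimensional (AFD) factor, \cite{KT1,KT2}. Masuda gave other proofs and extended the classification to groupoids, \cite{Ms1,Ms2}. The invariants are the modular part $N\subset G$, the modulus $\m$, and the modular obstruction. The last one lies in a group $\Hout(G,N)$ made of third cocycles of $Q\times\R$, $Q=G/N$, with coefficients in the flow of weights. To list the outer actions of a given group one still has to compute $\Hout(G,N)$.

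This was done in \cite[Theorems 4.2 and 5.2]{KT3} under three assumptions: the factor is of type III$_\lambda$, $0<\lambda<1$; the group $G$ is free abelian; and $N$ is generated by multiples of the members of a basis. The last assumption makes $Q$ a direct sum of cyclic groups, so quotients such as $\mathbb Q$ or $\mathbb Q/\Z$ are not reached by pulling back to a free abelian group. Type III$_0$ is named in \cite[\S6]{KT3} as the case to which the computation does not extend. In this article we remove all three assumptions and treat an arbitrary countable abelian group on an arbitrary AFD factor.

We first attach to $N$, $\m$ and the modular invariant $\nu$ a central extension $P$ of $Q$ by $N\times\widehat N$. An outer action then gives two kinds of numbers. One is the asymmetrization $\beta$ of its obstruction in $\HH^3(G,\T)$. The other is a scalar form $\gamma_n$ of the Connes obstruction of a single automorphism, defined on the elements of $P$ whose $n$-th power lies in $N\times\widehat N$. The main result, Theorem 2.3, says that $(\beta,\gamma)$ is a complete invariant and that its range is exactly the set of solutions of the identities (I)--(V) of Definition 2.2. No basis is chosen, and no coboundary relation is left to divide by. The theorem also says that $(N,\m,\nu)$ comes from an outer action if and only if the commutator form $\omega$ of $P$ satisfies
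\[
\omega(nx;x,y)=1\qquad\text{whenever } x,y\in G,\ n\geq1,\ nx\in N .
\]
Outside type III$_0$ the group $P$ is abelian. In type III$_0$ every commutator form occurs, as we show in \S6.

In type III$_\lambda$ we deduce a closed formula for the compact group $\Hout(G,N)$, Theorem 5.1. For a free abelian group $G$ and any subgroup $N$ it reads
\[
\Hout(G,N)\cong\Hom(\Lambda^3Q,\T)\times\Hom(\Omega(\Ker\m),\T)\times\T^{\operatorname{rank}N},
\]
where $\Ker\m\subset Q$ and $\Omega$ is the functor of Eilenberg and Mac Lane. For diagonal $N$ this evaluates the fiber product in which the answer of \cite{KT3} is expressed.

The classification theorem is used as it stands. Asymmetrization and resolution by a nilpotent group of class two are taken from \cite{KT3}. The identities (II)--(V) are modeled on the presentation of $\Omega$ in \cite{EM}. The case $N=0$, Proposition 4.2, is essentially known: see \cite{Br} for $\HH_3$ of an abelian group, and \cite{dWP,HWY,WL} for explicit cocycles and numerical invariants of finite abelian groups. We prove it in the form that we need. The equation (1.6) below also occurs in the Morita theory of pointed fusion categories, \cite{Nd,Tc}. For genuine actions of abelian groups see \cite{KST}, and \cite{HM} for a description of their characteristic invariant by eigenvalues. General facts on group cohomology can be found in \cite{Brw}.

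\section{The Modular Obstruction and the Group $P$}

Throughout, $\M$ is an AFD factor with separable predual, not of type I, and $G$ is a countable abelian group, written additively. Cochains are normalized, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection*{The Classification Theorem}
We recall the setting of \cite{KT1}. Let $(\widetilde\M,\theta)$ be the core of $\M$, $\C$ its center, and $A$ the unitary group of $\C$. Write $(\dth u)(t)=\theta_t(u)u^*$, and let $\mathrm Z^1_\theta$, $\mathrm B^1_\theta=\dth A\cong A/\T$ and $\HH^1_\theta$ be the groups of cocycles, coboundaries and cohomology classes of the flow $(\C,\theta)$. An automorphism of $\M$ and its canonical extension to $\widetilde\M$ are denoted by the same letter. Its restriction to $\C$ is its modulus. The moduli form the whole centralizer $\Aut_\theta(\C)$ of the flow, \cite{ST}, except in type II$_1$, where all moduli below are understood to be trivial.

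Let $\widetilde{\mathcal U}$ be the unitary normalizer of $\M$ in $\widetilde\M$. The homomorphism $\dth:\widetilde{\mathcal U}\to\mathrm Z^1_\theta$ is onto, with kernel $\mathcal U(\M)$. It identifies $\mathrm{Cnt_r}(\M)/\mathrm{Int}(\M)$ with $\HH^1_\theta$, where $\mathrm{Cnt_r}(\M)=\Ad\widetilde{\mathcal U}\cong\widetilde{\mathcal U}/A$. Thus, if a cocycle $\zeta$ represents the class of $\sigma\in\mathrm{Cnt_r}(\M)$, there is $u\in\widetilde{\mathcal U}$, unique up to a scalar, with $\sigma=\Ad u$ and $\dth u=\zeta$.

An \emph{outer action} is a map $\alpha:G\to\Aut(\M)$, $\alpha_0=\mathrm{id}$, which induces a homomorphism into $\mathrm{Out}(\M)$. It is \emph{free} if this homomorphism is injective. Two outer actions are \emph{outer conjugate} if the homomorphisms are conjugate, and \emph{strongly} so if the conjugating automorphism can be taken with trivial modulus. The two notions agree outside type III$_0$, see Remark 2.4.

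A \emph{modular datum} $(N,\m,\nu)$ consists of a subgroup $N\subset G$, a homomorphism $\m:Q=G/N\to\Aut_\theta(\C)$, and a homomorphism $\nu:N\to\HH^1_\theta$ whose values are fixed by $\m(Q)$. We write $\bar x$ for the image of $x\in G$ in $Q$, and $x(\,\cdot\,)$ for the action of $\m(\bar x)$. An outer action has the datum given by $N=\alpha^{-1}(\mathrm{Cnt_r}(\M))$, the moduli of the $\alpha_x$, and the classes $\nu(k)$ of the $\alpha_k$, $k\in N$.

Fix a cross-section $\fs:Q\to G$ with $\fs(0)=0$, and put
\[
\fn(q_1,q_2)=\fs(q_1)+\fs(q_2)-\fs(q_1+q_2).
\]
With $\sigma_q=\alpha_{\fs(q)}$, choose $w(q_1,q_2)\in\widetilde{\mathcal U}$ and define $c(q_1,q_2,q_3)\in A$ by
\begin{equation}
\begin{gathered}
\sigma_{q_1}\sigma_{q_2}=\Ad w(q_1,q_2)\circ\sigma_{q_1+q_2},\\
\sigma_{q_1}(w(q_2,q_3))\,w(q_1,q_2+q_3)=c(q_1,q_2,q_3)\,w(q_1,q_2)\,w(q_1+q_2,q_3).
\end{gathered}
\end{equation}
Together with $d=\dth w\in\mathrm C^2(Q,\mathrm Z^1_\theta)$ it satisfies
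\begin{equation}
\partial_Qc=1,\qquad \dth c=\partial_Qd,\qquad [d(q_1,q_2)]=\nu(\fn(q_1,q_2)).
\end{equation}
The pairs $(c,d)$ are the standard cocycles of $Q\times\R$ in the sense of \cite{KT1}. The group $\Hout(G,N)$ consists of all triples $(c,d,\nu)$ with $(N,\m,\nu)$ a modular datum and (1.2), modulo the triples $(\partial_Qb,\dth b,1)$, $b\in\mathrm C^2(Q,A)$. The class given by $\alpha$ is its modular obstruction.

\begin{thm}[Katayama--Takesaki]
For fixed $N$ and $\m$, the modular obstruction is a bijection from the strong outer conjugacy classes of outer actions of $G$ on $\M$ with modular part $N$ and modulus $\m$ onto $\Hout(G,N)$.
\end{thm}

This is the main theorem of \cite{KT1}, valid for all countable amenable groups. For the strong form see \cite[\S9]{Ms1} and \cite[Theorem 3.1 and Appendix]{Ms2}. Freeness plays no role, since an outer action is a free outer action of $G/\Ker\nu$ with the same $Q$, $c$ and $d$.

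\subsection*{The Group $P$}
Fix a modular datum. The group $A$ is divisible, hence so is $\mathrm B^1_\theta$, and $\mathrm Z^1_\theta\to\HH^1_\theta$ splits as a map of abstract groups. So we can lift $\nu$ to a homomorphism $k\mapsto\xi_k$ of $N$ into $\mathrm Z^1_\theta$. Set
\begin{equation}
\begin{gathered}
P=\{(x,a)\in G\times\Hom(N,A):\ \dth(a(k))=\xi_k\,x(\xi_k)^{-1},\ k\in N\},\\
(x,a)(y,b)=(x+y,\ a\cdot x(b)).
\end{gathered}
\end{equation}
Since $\T$ is divisible, $A\to\mathrm B^1_\theta$ splits too. Hence every $x$ has a partner $a$, unique up to $\widehat N=\Hom(N,\T)$. We obtain a central extension
\[
1\longrightarrow N\times\widehat N\longrightarrow P\longrightarrow Q\longrightarrow0 .
\]
For $n\geq1$, let $P_n=\{(x,a)\in P:nx\in N\}$. This is the inverse image of $Q[n]=\{q:nq=0\}$, and $P_1=N\times\widehat N$.

The commutator of $(x,a)$ and $(y,b)$ is $(0,\omega(\,\cdot\,;x,y))$, where
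\begin{equation}
\omega(k;x,y)=\frac{a(k)\,x(b(k))}{b(k)\,y(a(k))}\in\T .
\end{equation}
The \emph{commutator form} $\omega$ is a tricharacter of $N\times Q\times Q$, alternating in the last two variables. It depends only on the flow and the datum.

Choose $g_q=(\fs(q),a_q)\in P$ for $q\in Q$, with $g_0=1$. Then
\begin{equation}
g_{q_1}g_{q_2}=\bigl(\fn(q_1,q_2),\fe(q_1,q_2)\bigr)\,g_{q_1+q_2},\qquad
\fe=\partial_Qa\in\mathrm Z^2(Q,\widehat N),
\end{equation}
and $\omega(\,\cdot\,;q_1,q_2)=\fe(q_1,q_2)\fe(q_2,q_1)^{-1}$. In the next lemma, cup products refer to the evaluation pairing.

\begin{lem}
The formulae $d=\xi\circ\fn$ and $c=c_0\cdot(a\cup\fn)^{-1}$ identify the fiber of $\Hout(G,N)$ over $\nu$ with the set of solutions $c_0\in\mathrm C^3(Q,\T)$ of
\begin{equation}
\partial_Qc_0=\fe\cup\fn
\end{equation}
modulo $\mathrm B^3(Q,\T)$. So this fiber is empty, or $\HH^3(Q,\T)$ acts on it simply transitively.
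\end{lem}

\begin{proof}
By the last equation of (1.2), every class in the fiber has a representative with $d=\xi\circ\fn$. Two such representatives differ by $\partial_Qb$ with $\dth b=1$, that is, with $b$ scalar. As $\fn$ is a cocycle,
\[
\partial_Qd(q_1,q_2,q_3)=q_1(\xi_{\fn(q_2,q_3)})\,\xi_{\fn(q_2,q_3)}^{-1}
=\dth\bigl(a_{q_1}(\fn(q_2,q_3))^{-1}\bigr).
\]
Thus $\dth c=\partial_Qd$ means that $c_0=c\cdot(a\cup\fn)$ is scalar. Finally $\partial_Q(a\cup\fn)=\fe\cup\fn$, so $\partial_Qc=1$ is (1.6).
\end{proof}

\section{Asymmetrization and the Connes Obstruction}

Let $X^3(G)=\Hom(\Lambda^3G,\T)$ be the group of alternating tricharacters. The asymmetrization of a third cochain is
\[
(\AS c)(x_1,x_2,x_3)=\prod_{\pi\in S_3}c(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)})^{\operatorname{sign}\pi}.
\]
It defines a homomorphism $\HH^3(G,\T)\to X^3(G)$, \cite[Lemma 2.2 and Corollary 2.10]{KT3}.

Let $\alpha$ be an outer action with datum $(N,\m,\nu)$. Its ordinary obstruction $\mathrm{Ob}(\alpha)\in\HH^3(G,\T)$ is defined by (1.1), with $G$ in place of $Q$ and with unitaries $w$ of $\M$. We put
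\begin{equation}
\beta^\alpha=\AS\mathrm{Ob}(\alpha)\in X^3(G).
\end{equation}
For $(x,a)\in P_n$, choose an automorphism $\sigma\equiv\alpha_x$ modulo $\mathrm{Int}(\M)$, and $u\in\widetilde{\mathcal U}$ with $\sigma^n=\Ad u$ and $\dth u=\xi_{nx}$. We put
\begin{equation}
\gamma^\alpha_n(x,a)=a(nx)\,\sigma(u)\,u^*.
\end{equation}
This unitary is central, because $\sigma$ commutes with $\sigma^n$. It is fixed by $\theta$, because of (1.3). Hence it is a scalar, and it does not depend on $u$.

\begin{lem}
{\rm i)} The number $\gamma_n^\alpha(x,a)$ does not depend on $\sigma$.

{\rm ii)} If $\sigma_i\equiv\alpha_{x_i}$, $i=1,2,3$, and $\sigma_i\sigma_j=\Ad v_{ij}\circ\sigma_j\sigma_i$ with $v_{ij}\in\mathcal U(\M)$, then
\begin{equation}
\sigma_1(v_{23})\,v_{13}\,\sigma_3(v_{12})=\beta^\alpha(x_1,x_2,x_3)\;v_{12}\,\sigma_2(v_{13})\,v_{23}.
\end{equation}

{\rm iii)} If $c_0$ represents the modular obstruction of $\alpha$ as in Lemma {\rm1.2}, then
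\begin{equation}
\begin{aligned}
\beta^\alpha(\fs(q_1),\fs(q_2),\fs(q_3))&=(\AS c_0)(q_1,q_2,q_3),\\
\gamma_n^\alpha(g_q)&=\prod_{i=0}^{n-1}c_0(q,iq,q),\qquad q\in Q[n].
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
i) This is the computation of Connes. Let $\sigma(u)=zu$ and $\sigma'=\Ad v\circ\sigma$, $v\in\mathcal U(\M)$. We may take $u'=v_nu$, where $v_n=v\sigma(v)\cdots\sigma^{n-1}(v)$. Then $\sigma'(u')=v_n\sigma^n(v)\,zu\,v^*=zu'$.

ii) Consider any system (1.1) and three indices $q_1,q_2,q_3$. For $\{i,j,l\}=\{1,2,3\}$ put $c_{ijl}=c(q_i,q_j,q_l)$ and
\[
W_{ijl}=w(q_i,q_j)w(q_i+q_j,q_l),\qquad v_{ij}=w(q_i,q_j)w(q_j,q_i)^*.
\]
Then $v_{ij}=W_{ijl}W_{jil}^*$ and $\sigma_{q_i}(v_{jl})=c_{ijl}c_{ilj}^{-1}W_{ijl}W_{ilj}^*$. Therefore
\begin{align*}
\sigma_{q_1}(v_{23})v_{13}\sigma_{q_3}(v_{12})&=c_{123}c_{132}^{-1}c_{312}c_{321}^{-1}\,W_{123}W_{321}^*,\\
v_{12}\sigma_{q_2}(v_{13})v_{23}&=c_{213}c_{231}^{-1}\,W_{123}W_{321}^*,
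\end{align*}
and the ratio is $(\AS c)(q_1,q_2,q_3)$. Apply this to the pull back of $\alpha$ along the map $\Z^3\to G$ given by $x_1,x_2,x_3$, with the $\sigma_i$ as representatives of the basis vectors. This gives (2.3), in which scalar changes of the $v_{ij}$ cancel.

iii) We may choose $w$ so that $d=\xi\circ\fn$ and $c=c_0\cdot(a\cup\fn)^{-1}$. Since $\fn$ is symmetric, the $v_{ij}$ above lie in $\M$, and $\AS c=\AS c_0$. This gives the first formula. For the second, take $\sigma=\sigma_q$ and $u=w(q,q)w(2q,q)\cdots w((n-1)q,q)$. Then $\sigma^n=\Ad u$ and $\dth u=\xi_{n\fs(q)}$, because $\sum_{i=0}^{n-1}\fn(iq,q)=n\fs(q)$. The product over $0\leq i<n$ of the equations
\[
\sigma_q(w(iq,q))=c(q,iq,q)\,w(q,iq)\,w((i+1)q,q)\,w(q,(i+1)q)^*
\]
gives $\sigma(u)u^*=\prod_ic(q,iq,q)=a_q(n\fs(q))^{-1}\prod_ic_0(q,iq,q)$.
\end{proof}

We regard functions on $G$ as functions on $P$, and write
\[
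\gamma_n(g\,|\,h)=\gamma_n(gh)\,\gamma_n(g)^{-1}\gamma_n(h)^{-1}.
\]

\begin{dfn}
Let $\I(P)$ be the set of pairs $(\beta,\gamma)$, with $\beta\in X^3(G)$ and $\gamma$ a sequence of functions $\gamma_n:P_n\to\T$, $n\geq1$, such that
\begin{equation*}
\beta(k,x,y)=\omega(k;x,y),\qquad\gamma_1(k,\chi)=\chi(k)\tag{I}
\end{equation*}
for $k\in N$, $\chi\in\widehat N$, $x,y\in G$, and such that for all $n,r\geq1$:
\begin{align*}
\gamma_{nr}(g)&=\gamma_n(g)^r,&&g\in P_n;\tag{II}\\
\gamma_n(g^r)&=\gamma_{nr}(g)^r,&&g\in P_{nr};\tag{III}\\
\gamma_n(g^r\,|\,h)&=\gamma_{nr}(g\,|\,h),&&g\in P_{nr},\ h\in P_n;\tag{IV}\\
\gamma_n(g\,|\,hf)&=\gamma_n(g\,|\,h)\,\gamma_n(g\,|\,f)\,\beta(g,h,f)^{-\binom n2},&&g,h,f\in P_n.\tag{V}
\end{align*}
For the group $Q$ with the trivial datum we have $P=Q$, and the resulting set $\I(Q)$ is a compact group under pointwise multiplication. Let $\Omega(Q)$ be the abelian group with generators $\langle q\rangle_n$, $q\in Q[n]$, subject to the relations which (I)--(V) impose on the $\gamma_n(q)$ when $\beta=1$. Its dual $\widehat{\Omega(Q)}$ is thus the subgroup $\{\beta=1\}$ of $\I(Q)$.
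\end{dfn}

\begin{thm}
Let $G$ be a countable abelian group, $\M$ an AFD factor not of type {\rm I}, and $(N,\m,\nu)$ a modular datum.

{\rm i)} The map $\alpha\mapsto(\beta^\alpha,\gamma^\alpha)$ is a bijection from the strong outer conjugacy classes of outer actions with this datum, equivalently from the fiber of $\Hout(G,N)$ over $\nu$, onto $\I(P)$.

{\rm ii)} The following conditions are equivalent:
\begin{itemize}
\item[a)] some outer action has the datum $(N,\m,\nu)$;
\item[b)] $\omega$ is the restriction to $N\times G\times G$ of an element of $X^3(G)$;
\item[c)] $\omega(nx;x,y)=1$ whenever $x,y\in G$, $n\geq1$ and $nx\in N$.
\end{itemize}

{\rm iii)} If they hold, the group $\I(Q)\cong X^3(Q)\times\widehat{\Omega(Q)}$ acts simply transitively on $\I(P)$ by multiplication.
\end{thm}

\begin{rem}
The choice of $\xi$ is immaterial. Any other lift is $\xi\cdot\dth b$, with $b\in\Hom(N,A)$ unique up to $\widehat N$. The map $(x,a)\mapsto(x,ab\,x(b)^{-1})$ is then a canonical isomorphism between the two groups $P$, and it preserves (2.2).

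Conjugation by an automorphism with modulus $\phi$ changes the datum to $(N,\phi\m\phi^{-1},\phi\nu)$, fixes $\beta$, and transports $\gamma$ along $(x,a)\mapsto(x,\phi a)$, the new lift being $\phi\xi$. So the outer conjugacy classes are the orbits of $\Aut_\theta(\C)$ on the systems $(N,\m,\nu,\beta,\gamma)$.

Suppose that $\M$ is not of type III$_0$. Then every $\phi$ is some $\theta_t$. We have $\theta_t\xi=\xi\cdot\dth b$ for $b(k)=\xi_k(t)$, and $ab\,x(b)^{-1}=\theta_t(a)$ by (1.3). So the orbits are points. Moreover $P$ is generated by $P_1$ and the elements $(x,\xi(t)^{-1})$ with $\m(\bar x)=\theta_t$, which commute. Hence $\omega=1$, and every datum occurs.
\end{rem}

The proof of Theorem 2.3 occupies the next two sections.

\section{Resolution by a Nilpotent Group}

\begin{prop}
For every outer action $\alpha$, the pair $(\beta,\gamma)=(\beta^\alpha,\gamma^\alpha)$ belongs to $\I(P)$.
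\end{prop}

\begin{proof}
The equation $\gamma_1(k,\chi)=\chi(k)$ is clear from (2.2). Each of the other identities involves at most three elements of $P$. Let $H$ be the free nilpotent group of class two on three generators, and $H'$ its commutator subgroup, which is central. Since commutators are central in $P$, it suffices to prove the identities after pulling back along a homomorphism $g\mapsto(x_g,a_g)$ of $H$ into $P$.

The obstruction of $g\mapsto\alpha_{x_g}$ comes from $H/H'=\Z^3$, so it is trivial, cf.\ \cite[Theorem 3.2]{KT3}. Indeed, with $e_i$ the coordinates of $\Z^3$, every class in $\HH^3(\Z^3,\T)$ is that of $\zeta^{e_1\cup e_2\cup e_3}$ for some $\zeta\in\T$, and the Heisenberg cocycle $e_2\cup e_3$ is a coboundary on $H$. Hence $g\mapsto\alpha_{x_g}$ is a cocycle action. After tensoring with $B(\ell^2(H))$, which changes neither $\beta$ nor $\gamma$, it can be perturbed to a genuine action $\rho$ of $H$, \cite{St}. By Lemma 2.1 we may compute with $\rho$.

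Let $V$ be the group of unitaries $v\in\M$ with $\Ad v=\rho_s$ for some $s\in H'$. As $s$ is central, $\rho_g(v)=X(s;g)v$ for a bicharacter $X$ of $H'\times H$. It is trivial on $H'\times H'$, so $V$ is abelian. We write $V$ and its subgroup $\T$ additively in the numbered formulae below. Put $X(g,h;f)=X([g,h];f)$. This is additive in each variable and alternating in the first two. Formula (2.3) becomes
\begin{equation}
\beta(g,h,f)=X(g,h;f)+X(h,f;g)+X(f,g;h).
\end{equation}

Let $L=\{l\in H:x_l\in N\}$, a subgroup containing $H'$. For $l\in L$ choose $u_l$ with $\rho_l=\Ad u_l$ and $\dth u_l=\xi_{x_l}$, and for $g\in H$ set
\[
\{g,l\}=a_g(x_l)\,\rho_g(u_l)\,u_l^* .
\]
This unitary does not depend on $u_l$, is fixed by $\theta$, and implements $\rho_{[g,l]}$. So it lies in $V$. If $g^n\in L$, then $\gamma_n(g)=\{g,g^n\}$. The definition gives $\{gh,l\}=\rho_g(\{h,l\})\{g,l\}$ and $\{g,ll'\}=\{g,l\}\rho_l(\{g,l'\})$, that is,
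\begin{align}
\{gh,l\}&=\{g,l\}+\{h,l\}+X(h,l;g),\\
\{g,ll'\}&=\{g,l\}+\{g,l'\}+X(g,l';l).
\end{align}
If $\rho_{[g,h]}=\Ad v$ with $v\in V$, we can take $u_{[g,h]}=v$, and $\rho_{[g,h]}(u_l)u_l^*=v\rho_l(v)^*$. Hence
\begin{equation}
\{f,[g,h]\}=X(g,h;f),\qquad\{[g,h],l\}=\omega(x_l;x_g,x_h)-X(g,h;l).
\end{equation}

\emph{Identity} (I). Expand both sides of $\{gh,l\}=\{[g,h]hg,l\}$ by (3.2) and (3.4). We get
\[
X(h,l;g)=\omega(x_l;x_g,x_h)-X(g,h;l)+X(g,l;h).
\]
By (3.1) this says that $\omega(x_l;x_g,x_h)=\beta(l,g,h)$.

\emph{Identities} (II) \emph{and} (III). Induction on (3.2) and (3.3) gives
\begin{equation}
\{g^r,l\}=r\{g,l\}+\tbinom r2X(g,l;g),\qquad
\{g,l^r\}=r\{g,l\}+\tbinom r2X(g,l;l).
\end{equation}
The terms in $X$ vanish when $l$ is a power of $g$, and both identities follow.

\emph{Identity} (V). Put $C=\binom n2$, and let $h^n,f^n\in L$. From $(hf)^n=[f,h]^Ch^nf^n$, (3.3) and (3.4) we obtain, for every $g\in H$,
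\begin{equation}
\{g,(hf)^n\}=\{g,h^n\}+\{g,f^n\}+C\,X(f,h;g)+n^2X(g,f;h).
\end{equation}
Assume now that $g^n\in L$ as well. Then (3.6) and (3.2) give
\begin{align*}
\gamma_n(gh)&=\{gh,g^n\}+\{gh,h^n\}+C\,X(h,g;gh)+n^2X(g,h;g),\\
\{gh,g^n\}&=\gamma_n(g)+\{h,g^n\}+nX(h,g;g),\\
\{gh,h^n\}&=\gamma_n(h)+\{g,h^n\}.
\end{align*}
Since $n^2-n=2C$, we conclude that
\begin{equation}
\gamma_n(g\,|\,h)=\{h,g^n\}+\{g,h^n\}+\tbinom n2\bigl(X(g,h;g)+X(h,g;h)\bigr).
\end{equation}
By (3.2), (3.6) and (3.7), the difference $\gamma_n(g\,|\,hf)-\gamma_n(g\,|\,h)-\gamma_n(g\,|\,f)$ equals
\[
nX(f,g;h)+C\,X(f,h;g)+n^2X(g,f;h)+C\bigl(X(h,g;f)+X(f,g;h)\bigr).
\]
This is $-C\beta(g,h,f)$ by (3.1).

\emph{Identity} (IV). Let $g^{nr},h^n\in L$. Expand the two sides by (3.7) and (3.5), and use
\[
\tbinom{nr}2=n\tbinom r2+r^2\tbinom n2=n^2\tbinom r2+r\tbinom n2 .
\]
Both sides become
\[
\{h,g^{nr}\}+r\{g,h^n\}+\tbinom{nr}2X(g,h;g)+r\tbinom n2X(h,g;h).\qedhere
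\]
\end{proof}

\section{Completeness and Range of the Invariants}

\begin{lem}
If $\I(P)$ is not empty, $\I(Q)$ acts on it simply transitively by multiplication.
\end{lem}

\begin{proof}
Multiplication by the pull back of an element of $\I(Q)$ clearly preserves $\I(P)$, and the action is free. By (II) and (IV), every element of $\I(P)$ satisfies
\begin{equation}
\gamma_n(gh)=\gamma_n(g)\,\gamma_1(h)^n\,\gamma_1(g^n\,|\,h),\qquad g\in P_n,\ h\in P_1 .
\end{equation}
The last two factors are prescribed by (I). So for two elements of $\I(P)$ the ratio of the $\gamma_n$ factors through $P_n/P_1=Q[n]$. By (I) the ratio of the $\beta$ factors through $Q$. These ratios form an element of $\I(Q)$.
\end{proof}

\subsection*{Coordinates}
Suppose for the moment that $Q$ is finitely generated. Write
\[
Q=\bigoplus_i(\Z/p_i\Z)\,\varepsilon_i,\qquad p_1\mid p_2\mid\cdots,
\]
where $p_i>0$ for $i\leq t$ and $p_i=0$ for $i>t$. Let $e_i:Q\to\Z$ be the coordinates, with $0\leq e_i<p_i$ for $i\leq t$. Then $\partial_Qe_i=p_i\kappa_i$ for a symmetric cocycle $\kappa_i\in\mathrm Z^2(Q,\Z)$, where $\kappa_i=0$ for $i>t$. Choose $h_i\in P$ over $\varepsilon_i$, and write $h_i^{p_i}=(k_i,\chi_i)\in N\times\widehat N$. The \emph{coordinates} of $(\beta,\gamma)\in\I(P)$ are
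\begin{equation}
\begin{gathered}
z_{ii}=\gamma_{p_i}(h_i)\quad(i\leq t),\qquad
z_{ij}=\gamma_{p_j}(h_j\,|\,h_i)\quad(i<j\leq t),\\
z_{ijl}=\beta(h_i,h_j,h_l)\quad(i<j<l).
\end{gathered}
\end{equation}
They satisfy
\begin{equation}
z_{ii}^{p_i}=\chi_i(k_i),\qquad
z_{ij}^{p_i}=\chi_i(k_j)\chi_j(k_i),\qquad
z_{ijl}^{p_i}=\omega(k_i;\varepsilon_j,\varepsilon_l).
\end{equation}
The first and the third equation follow from (III) and (I). For the second, (V) and (IV) give $z_{ij}^{p_i}=\gamma_{p_j}(h_j\,|\,h_i^{p_i})=\gamma_1(h_j^{p_j}\,|\,h_i^{p_i})$.

\begin{prop}
Let $Q$ be a countable abelian group. For $c\in\mathrm Z^3(Q,\T)$ put $I(c)=(\AS c,\gamma^c)$, where $\gamma^c_n(q)=\prod_{s=0}^{n-1}c(q,sq,q)$.

{\rm i)} The map $I$ induces an isomorphism $\HH^3(Q,\T)\to\I(Q)$ of compact groups.

{\rm ii)} The projection $\I(Q)\to X^3(Q)$ has a continuous homomorphic section. Hence $\I(Q)\cong X^3(Q)\times\widehat{\Omega(Q)}$.
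\end{prop}

\begin{proof}
i) By Theorem 1.1 and (2.4), $I(c)$ is the invariant of an outer action of $Q$ with trivial datum and obstruction $[c]$. So it depends only on $[c]$, and it lies in $\I(Q)$ by Proposition 3.1. The map is a continuous homomorphism. Both $\HH^3(Q,\T)=\Hom(\HH_3(Q,\Z),\T)$ and $\I(Q)$ are the projective limits of the same groups for the finitely generated subgroups of $Q$. So we may assume $Q$ finitely generated.

By (4.3), the coordinates define a homomorphism $z$ of $\I(Q)$ into the group $\Pi$ of all families $\zeta=(\zeta_{ij},\zeta_{ijl})$ in $\T$, indexed by $i\leq j\leq t$ and by $i<j<l$, with $\zeta_{ij}^{p_i}=\zeta_{ijl}^{p_i}=1$.

We claim that $z$ is injective. Suppose that all coordinates are $1$. Then $\beta=1$, and $\gamma_n(\,\cdot\,|\,\cdot\,)$ is a symmetric bicharacter by (V). The group $Q[n]$ is generated by the elements $f_i=(p_i/d_i)\varepsilon_i$, $i\leq t$, where $d_i=\gcd(n,p_i)$. By (II), (III) and (IV), for $i<j\leq t$,
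\begin{align*}
\gamma_n(f_i)&=\gamma_{d_i}(f_i)^{n/d_i}=\gamma_{p_i}(\varepsilon_i)^{np_i/d_i^2}=1,\\
\gamma_n(f_j\,|\,f_i)&=\gamma_{d_j}(f_j\,|\,f_i)^{n/d_j}=\gamma_{p_j}(\varepsilon_j\,|\,f_i)^{n/d_j}=1,
\end{align*}
and the first line holds for $i=t$ too. Also $\gamma_n(2f_i)=\gamma_n(f_i)^4$, so $\gamma_n(f_i\,|\,f_i)=1$. Thus $\gamma_n$ is a character which is trivial on generators, and the claim follows.

For $\zeta\in\Pi$ consider the cocycle
\[
c_\zeta(q_1,q_2,q_3)=\prod_{i\leq j\leq t}\zeta_{ij}^{\,e_i(q_1)\kappa_j(q_2,q_3)}\prod_{i<j<l}\zeta_{ijl}^{\,e_i(q_1)e_j(q_2)e_l(q_3)} .
\]
We have $(\AS c_\zeta)(\varepsilon_i,\varepsilon_j,\varepsilon_l)=\zeta_{ijl}$. If $q\in Q[n]$ has at most two non-zero coordinates, then
\[
\gamma^{c_\zeta}_n(q)=\prod_{i\leq j\leq t}\zeta_{ij}^{\,e_i(q)\,ne_j(q)/p_j}.
\]
Hence $z(I(c_\zeta))=\zeta$. So $z\circ I$ has a continuous homomorphic section, and $\HH^3(Q,\T)\cong\Pi\times K$ with $K=\Ker(z\circ I)$. On the other hand, the K\"unneth formula gives
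\[
\HH_3(Q,\Z)\cong\bigoplus_{i\leq j\leq t}\Z/p_i\Z\ \oplus\bigoplus_{i<j<l}\Z/p_i\Z\cong\widehat\Pi .
\]
Finitely generated abelian groups can be cancelled from direct sums, so $K$ is trivial. Thus $z\circ I$ is bijective. As $z$ is injective, both $z$ and $I$ are bijective.

ii) By the universal coefficient theorem there is a central extension of $Q$ by $\Lambda^2Q$ with $[\tilde q,\tilde q']=q\wedge q'$, where a tilde denotes a lift. For $q\in Q[n]$, the element $\tilde q^{\,n}\in\Lambda^2Q$ is determined modulo $n\Lambda^2Q$. So for $\beta\in X^3(Q)$ we can define $\gamma_n(q)=\beta(q\wedge\tilde q^{\,n})$. In $\Lambda^2Q$ we have $(\tilde q\tilde q')^n=\tilde q^{\,n}+(\tilde q')^n-\binom n2q\wedge q'$ for $q,q'\in Q[n]$. Hence
\[
\gamma_n(q\,|\,q')=\beta\bigl(q\wedge(\tilde q')^n+q'\wedge\tilde q^{\,n}\bigr),
\]
and the same equation gives (V). Taking $\tilde q^{\,r}$ as the lift of $rq$ gives (II), (III) and (IV). The map $\beta\mapsto(\beta,\gamma)$ is the required section.
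\end{proof}

\begin{lem}
If condition {\rm c)} of Theorem {\rm2.3} holds, then $\fe\cup\fn$ is a coboundary.
\end{lem}

\begin{proof}
Since $\HH^4(Q,\T)=\Hom(\HH_4(Q,\Z),\T)$, it suffices to show this on each finitely generated subgroup of $Q$. So assume $Q$ finitely generated, use the coordinates above, and write $\T$ additively. Let $x_i\in G$ be the image of $h_i$, so that $k_i=p_ix_i$. The cross-section $q\mapsto\sum_ie_i(q)x_i$ shows that $\fn$ is cohomologous to $\sum_i\kappa_ik_i$.

Put $\omega_{i;jl}=\omega(k_i;x_j,x_l)$. It is killed by $p_j$ and $p_l$, and by c) it vanishes if $i\in\{j,l\}$. A class in $\HH^2(Q,\T)$ is determined by its commutator bicharacter. So the cocycle $\fe(\cdot,\cdot)(k_i)$ is cohomologous to $\sum_{j<l}\omega_{i;jl}\,e_j\cup e_l$. The classes $[\kappa_i]$ have even degree and hence commute with all others. Therefore $\fe\cup\fn$ is cohomologous to the sum, over $i<j<l$, of
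\begin{equation}
\omega_{i;jl}\,\kappa_i\cup e_j\cup e_l+\omega_{j;il}\,e_i\cup\kappa_j\cup e_l+\omega_{l;ij}\,e_i\cup e_j\cup\kappa_l .
\end{equation}
Here each $e_s$ matters only modulo $p_s$, so each term is a cup product of cocycles.

Choose $b\in\T$ with $p_ib=\omega_{i;jl}$. This is possible for $p_i=0$ too, since then $k_i=0$. Applying c) to $x$, $x'$ and $x+x'$, we find that $\omega(nx;x',y)=-\omega(nx';x,y)$ whenever $nx,nx'\in N$. As $p_i$ divides $p_j$ and $p_l$, it follows that
\[
p_jb=\omega(p_jx_i;x_j,x_l)=-\omega_{j;il},\qquad
p_lb=\omega(p_lx_i;x_j,x_l)=\omega_{l;ij}.
\]
By the Leibniz rule and $\partial_Qe_s=p_s\kappa_s$, the cocycle (4.4) is the coboundary of $b\,e_i\cup e_j\cup e_l$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm2.3}]
If a) holds, $\I(P)$ is not empty by Proposition 3.1. If $\I(P)$ is not empty, (I) gives b). If $\beta\in X^3(G)$ extends $\omega$, then $\omega(nx;x,y)=\beta(x,x,y)^n=1$, which is c). Finally c) implies a) by Lemma 4.3, Lemma 1.2 and Theorem 1.1. This proves ii), and it shows that the two sets in i) are empty at the same time.

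Suppose that they are not empty. Then $\HH^3(Q,\T)$ acts simply transitively on the first, by Theorem 1.1 and Lemma 1.2, and $\I(Q)$ acts simply transitively on the second, by Lemma 4.1. Let $\alpha,\alpha'$ correspond to $c_0,c_0'$. The ratio of their invariants is an element of $\I(Q)$, and (2.4) shows that it is $I(c_0'/c_0)$. Thus the map in i) is well defined on classes and equivariant with respect to the isomorphism $I$. So it is bijective. Statement iii) is Lemma 4.1 together with Proposition 4.2.
\end{proof}

\begin{cor}
Two outer actions $\alpha,\alpha'$ of $G$ on $\M$ are strongly outer conjugate if and only if $\beta^\alpha=\beta^{\alpha'}$ and, for each $x\in G$ separately, the automorphisms $\alpha_x$ and $\alpha'_x$ are strongly outer conjugate. The condition on $\beta$ is superfluous if $\Lambda^3Q=0$ or $2Q=0$.
\end{cor}

\begin{proof}
The condition on single automorphisms gives the equality of the modular data, and by (2.2) that of the $\gamma_n$. Now apply Theorem 2.3. The ratio of the two $\beta$ lies in $X^3(Q)$, which is trivial if $\Lambda^3Q=0$. If $2Q=0$, then (V) with $n=2$ expresses $\beta$ by $\gamma_2$.
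\end{proof}

\begin{cor}
Let $Q$ be finitely generated, and let the datum satisfy {\rm c)}. Then the coordinates {\rm(4.2)} give a bijection from the strong outer conjugacy classes with this datum onto the set of all solutions of {\rm(4.3)} in $\T$.
\end{cor}

\begin{proof}
The group $\Pi$ acts simply transitively on these solutions, and $z:\I(Q)\to\Pi$ is an isomorphism.
\end{proof}

\begin{rem}
The group law of $\Hout(G,N)$ can be read off too. If $\xi,\xi'$ lift $\nu,\nu'$, use $\xi\xi'$ for $\nu\nu'$. Then the product of $(\nu,\beta,\gamma)$ and $(\nu',\beta',\gamma')$ is $(\nu\nu',\beta\beta',\gamma'')$, where $\gamma''_n(x,aa')=\gamma_n(x,a)\gamma_n'(x,a')$. On the cross-sections this follows from (2.4), since the cochains $c_0$ multiply. It extends to all arguments by (I) and (4.1).
\end{rem}

\section{The Type III$_\lambda$ Case}

Let $\M$ be of type III$_\lambda$, $0<\lambda<1$. We rescale time so that $\C=L^\infty(\R/\Z)$ and $(\theta_tF)(y)=F(y+t)$. Then $\m(q)=\theta_{\tau(q)}$ with $0\leq\tau(q)<1$, and $\kappa=\partial_Q\tau$ is a symmetric integer cocycle. For $z\in\T$ let $F_z(y)=z^{\lfloor y\rfloor}$, $y\in\R$. The functions $\theta_t(F_z)F_z^{-1}$ are periodic, and the homomorphism $z\mapsto\dth F_z$ gives the usual identification $\T\cong\HH^1_\theta$. So $\nu$ is an arbitrary character of $N$. We take
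\[
\xi_k=\dth F_{\nu(k)},\qquad a_q(k)=\xi_k(\tau(q))^{-1}.
\]
Since $\xi_k(1)=\nu(k)$, we get $\fe=\nu^{-\kappa}$. Lemma 1.2 becomes
\begin{equation}
\Hout(G,N)=\bigl\{(c_0,\nu):\ \partial_Qc_0=(\kappa\cup(\nu\circ\fn))^{-1}\bigr\}\big/\,\mathrm B^3(Q,\T).
\end{equation}
This is the compact group denoted by $\HH^{\mathrm{out}}_{\m,\fs}(G,N,\T)$ in \cite{KT2,KT3}.

\begin{thm}
Let $G$ be a countable abelian group, $N$ a subgroup, and $\m$ a modulus on $Q=G/N$, with kernel $Q_0$.

{\rm i)} The formula $\mu\langle q\rangle_n=(n\tau(q))\,q$ defines a homomorphism $\mu:\Omega(Q)\to Q$, and $\Ker\mu\cong\Omega(Q_0)$.

{\rm ii)} There is an isomorphism of compact groups
\[
\Hout(G,N)\cong X^3(Q)\times\widehat D,\qquad
D=\{(v,x)\in\Omega(Q)\oplus G:\ \mu(v)+\bar x=0\}.
\]

{\rm iii)} If $G$ is free abelian, of finite or infinite rank, then
\[
\Hout(G,N)\cong X^3(Q)\times\widehat{\Omega(Q_0)}\times\T^{\operatorname{rank}N}.
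\]
\end{thm}

\begin{proof}
i) For $q\in Q[n]$ we have $\sum_{s=0}^{n-1}\kappa(q,sq)=n\tau(q)\in\Z$. So for $\chi\in\widehat Q$ the invariant $I(\kappa\cup\chi)$ is given by
\begin{equation}
\beta=1,\qquad\gamma_n(q)=\chi\bigl((n\tau(q))\,q\bigr).
\end{equation}
It satisfies the relations of $\Omega(Q)$ for every $\chi$. Hence $\mu$ is well defined, and its dual is $\chi\mapsto I(\kappa\cup\chi)$.

Let $Q$ be finite. To $\chi,\chi'\in\widehat Q$ assign the functions
\[
\gamma_n(q)=\exp(2\pi\mathrm i\,nss'),\qquad\text{where }\chi(q)=e^{2\pi\mathrm is},\ \chi'(q)=e^{2\pi\mathrm is'}.
\]
They form an element of $\widehat{\Omega(Q)}$, by (5.2) with $\chi'$ in place of the modulus. The assignment is symmetric and bimultiplicative, so it gives a natural homomorphism from the symmetric square $S^2\widehat Q$ to $\widehat{\Omega(Q)}$. The product of the $i$-th and $j$-th members of the basis dual to $(\varepsilon_i)$, $i\leq j$, is sent to the element with $z_{ij}=e^{2\pi\mathrm i/p_i}$ and all other coordinates $1$. So this homomorphism is an isomorphism. Under it, the dual of $\mu$ is multiplication by $\chi_\m=e^{2\pi\mathrm i\tau}$. Since $\widehat{Q_0}=\widehat Q/\langle\chi_\m\rangle$, the sequence
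\[
\widehat Q\xrightarrow{\ \cdot\,\chi_\m\ }S^2\widehat Q\longrightarrow S^2\widehat{Q_0}\longrightarrow0
\]
is exact. Dually, $0\to\Omega(Q_0)\to\Omega(Q)\to Q$ is exact.

For general $Q$, the presentation shows that $\Omega(Q)$ is the inductive limit of the $\Omega(Q')$ over the finite subgroups $Q'\subset Q$. Exactness passes to the limit.

ii) For $\psi\in\widehat G$ we have $\partial_Q(\psi\circ\fs)=\psi\circ\fn$. So by (5.1),
\begin{equation}
j([c],\psi)=\bigl[\,c\cdot(\kappa\cup(\psi\circ\fs))^{-1},\ \psi|_N\bigr]
\end{equation}
defines a continuous homomorphism $j:\HH^3(Q,\T)\times\widehat G\to\Hout(G,N)$. It is onto, because every character of $N$ extends to $G$. Its kernel is $\{([\kappa\cup\chi],\chi):\chi\in\widehat Q\}$. By Proposition 4.2, the domain of $j$ is the dual of $\Lambda^3Q\oplus\Omega(Q)\oplus G$. By (5.2), the annihilator of the kernel is $\Lambda^3Q\oplus D$.

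iii) By i), the projection $D\to G$ has kernel $\Omega(Q_0)$. Its image $G_1$ contains $N$, and $G_1/N=\mu(\Omega(Q))$ is a torsion group. So $G_1$ is free of the same rank as $N$, and $D\cong\Omega(Q_0)\oplus G_1$.
\end{proof}

If the torsion subgroup of $Q_0$ is $\bigoplus_{i=1}^s\Z/d_i\Z$ with $d_1\mid\cdots\mid d_s$, then $\Omega(Q_0)\cong\bigoplus_i(\Z/d_i\Z)^{s-i+1}$. For $G=\Z$, $N=p\Z$ and modulus $r/p$ we recover the group $\T\times\Z/\gcd(p,r)\Z$ of \cite[Theorem 1.3]{KT3}. If $Q$ is a torsion group and $\m$ is injective, then $\mu$ is bijective, so $\Hout(G,N)\cong\widehat G$. For $G=\mathbb Q$ and $N=\Z$ this is a solenoid.

\begin{rem}
We also obtain, for every subgroup $N$ of a free abelian group $G$, the characteristic cohomology group of \cite[Theorem 4.2]{KT3}. In the notation of that paper, where $H$ is the universal resolution of $G$, there is an exact sequence, \cite[(5.1)]{KT3},
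\[
\HH^2(H,\T)\to\Lambda(H_\m,L,M,\T)\to\Hout(G,N)\to\HH^3(H,\T).
\]
The last map factors through the inflation from $\HH^3(G,\T)$, which is trivial. The kernel of the first map lies in the image of the inflation from $\HH^2(G,\T)$, which is trivial because $M=[H,H]=\Lambda^2G$. The group $\HH^2(H,\T)$ is a product of circles, \cite[Theorem 5.1]{KT3}, hence divisible. Therefore $\Lambda(H_\m,L,M,\T)\cong\HH^2(H,\T)\times\Hout(G,N)$ as groups.
\end{rem}

\section{Examples of Type III$_0$}

We show that the non-commutative groups $P$ do occur, and that condition c) of Theorem 2.3 is a real restriction.

\begin{thm}
Let $N\subset G$ be countable abelian groups, and $E$ any central extension of $Q=G/N$ by $\widehat N$. There are an AFD factor of type {\rm III$_0$} and a modular datum $(N,\m,\nu)$, with $\nu$ injective, such that $P\cong G\times_QE$ as extensions of $Q$ by $N\times\widehat N$.
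\end{thm}

\begin{proof}
Make $E$ a locally compact group in which the compact group $\widehat N$ is open. Let $E\times\R$ act on $\mathcal D=L^\infty(Y)$ by the Gaussian action of its real regular representation. This action is faithful, and its restriction $\theta$ to $\R$ is mixing. Let $\C$ be the fixed point algebra of $\widehat N$. It is not trivial, since the regular representation has non-zero vectors fixed by $\widehat N$. So $(\C,\theta)$ is a properly ergodic flow. By \cite{Kr} it is the flow of weights of an AFD factor of type III$_0$. The action of $E$ induces $\m:Q\to\Aut_\theta(\C)$.

For $k\in N$ let $\mathcal D_k=\{F\in\mathcal D:\chi\cdot F=\chi(k)^{-1}F,\ \chi\in\widehat N\}$. This is a weakly closed $\C$-module, invariant under $E\times\R$. It contains the polar parts of its elements, and their supports lie in $\C$. By ergodicity and a maximality argument, $\mathcal D_k$ is zero or contains a unitary. The $k$ for which it contains a unitary form a subgroup whose annihilator acts trivially on $\mathcal D$, so they exhaust $N$. As $A$ is divisible, we can choose unitaries $U_k\in\mathcal D_k$ with $U_kU_{k'}=U_{k+k'}$.

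Put $\xi_k=\dth U_k\in\mathrm Z^1_\theta$ and $\nu(k)=[\xi_k]$. If $\xi_k=\dth b$ with $b\in A$, then $U_kb^*$ is a scalar, so $k=0$. For $\epsilon\in E$ put $a_\epsilon(k)=U_k\,\epsilon(U_k)^*\in A$. Then
\[
\dth(a_\epsilon(k))=\xi_k\,\epsilon(\xi_k)^{-1},\qquad
a_{\epsilon\epsilon'}=a_\epsilon\,\epsilon(a_{\epsilon'}),\qquad a_\chi=\chi\quad(\chi\in\widehat N).
\]
Thus the values of $\nu$ are fixed by $\m(Q)$, and $(x,\epsilon)\mapsto(x,a_\epsilon)$ is the required isomorphism.
\end{proof}

\begin{cor}
An element $\beta\in X^3(G)$ is the invariant of a free outer action with modular part $N$ on some AFD factor of type {\rm III$_0$} if and only if $\beta(N,N,G)=1$. On an AFD factor of any other type, necessarily $\beta(N,G,G)=1$.
\end{cor}

\begin{proof}
The necessity follows from (I) and Remark 2.4. If $\beta(N,N,G)=1$, the restriction of $\beta$ to $N\times G\times G$ defines an alternating biadditive map $Q\times Q\to\widehat N$. It is the commutator map of a central extension $E$. The datum of Theorem 6.1 then satisfies b), so it comes from an outer action, which is free since $\nu$ is injective. Its tricharacter differs from $\beta$ by an element of $X^3(Q)$, and this can be corrected by Theorem 2.3 and Proposition 4.2 ii).
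\end{proof}

\begin{exa}
Take $Q=(\Z/2\Z)^2$, $N=\Z/2\Z$, and let $E$ be the dihedral group of order $8$. The factor, $\m$ and $\nu$ constructed above depend only on $E$.

Let $G=\Z/4\Z\oplus\Z/2\Z$, with generators $x,y$ and $N=\langle2x\rangle$. Then $\omega(2x;x,y)=-1$, so no outer action has this datum.

Let instead $G=N\oplus Q$. If $nx\in N$, then $x\in N$ or $nx=0$, so c) holds. By Corollary 4.5 there are exactly eight strong outer conjugacy classes. By (I) all of them have $\beta\neq1$, so none of them lifts to an action of $G$.
\end{exa}

\section{Concluding Remark}

Commutativity of $G$ cannot be dropped from Corollary 4.4. The discrete Heisenberg group has $\HH^3(G,\T)\cong\T$, while its abelian subgroups are free of rank at most two and have trivial $\HH^3$. By \cite{KT1}, it has a circle of outer conjugacy classes with trivial modular datum, and these agree on every abelian subgroup.

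In type III$_\lambda$, part of \S5 survives for an arbitrary countable group $G$ with normal subgroup $N$. There $\nu$ is a $G$-invariant character of $N$, and $\nu\circ\fn$ is a scalar cocycle. Since $\xi_k$ and $a_q(k)$ depend only on $\nu(k)$, the proof of (5.1) is unchanged. Writing $\widehat G=\Hom(G,\T)$, we get an exact sequence
\[
1\to\widehat Q\to\HH^3(Q,\T)\times\widehat G\xrightarrow{\,j\,}\Hout(G,N)\to\HH^2(Q,\T)\to\HH^2(G,\T)\times\HH^4(Q,\T).
\]
Here $j$ is (5.3), the next map sends $[c_0,\nu]$ to $[\nu\circ\fn]$, and the last one consists of inflation and the cup product with $[\kappa]$. Indeed, the kernel of $j$ is found as before. By the five term exact sequence, $[\nu\circ\fn]$ is trivial exactly when $\nu$ extends to $G$, and these classes form the kernel of inflation. By (5.1), such a class comes from $\Hout(G,N)$ exactly when its product with $[\kappa]$ is trivial. We do not have a description by numerical identities, comparable to Theorem 2.3, for non-abelian groups.

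\begin{thebibliography}{HWY}

\bibitem[Br]{Br} L. Breen, \emph{On the functorial homology of abelian groups}, J. Pure Appl. Algebra 142 (1999), 199--237.

\bibitem[Brw]{Brw} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[Cnn]{Cnn} A. Connes, \emph{Periodic automorphisms of the hyperfinite factor of type} II$_1$, Acta Sci. Math. (Szeged) 39 (1977), 39--66.

\bibitem[dWP]{dWP} M. de Wild Propitius, \emph{Topological interactions in broken gauge theories}, arXiv:hep-th/9511195.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954), 49--139.

\bibitem[HM]{HM} C. Houdayer and A. Marrakchi, \emph{The classification of flows on} II$_1$ \emph{factors and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem[HWY]{HWY} H.-L. Huang, Z. Wan and Y. Ye, \emph{Explicit cocycle formulas on finite abelian groups with applications to braided linear Gr-categories and Dijkgraaf--Witten invariants}, arXiv:1703.03266.

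\bibitem[Jn]{Jn} V. F. R. Jones, \emph{Actions of finite groups on the hyperfinite type} II$_1$ \emph{factor}, Mem. Amer. Math. Soc. 237 (1980).

\bibitem[KT1]{KT1} Y. Katayama and M. Takesaki, \emph{Outer actions of a discrete amenable group on approximately finite dimensional factors I, General theory}, arXiv:math/0301375.

\bibitem[KT2]{KT2} Y. Katayama and M. Takesaki, \emph{Outer actions of a discrete amenable group on approximately finite dimensional factors II, The} III$_\lambda$\emph{-case, $\lambda\neq0$}, arXiv:math/0603593.

\bibitem[KT3]{KT3} Y. Katayama and M. Takesaki, \emph{Outer actions of a discrete amenable group on approximately finite dimensional factors III, The type} III$_\lambda$ \emph{case, $0<\lambda<1$, Examples}, arXiv:0903.3673.

\bibitem[KST]{KST} Y. Kawahigashi, C. E. Sutherland and M. Takesaki, \emph{The structure of the automorphism group of an injective factor and the cocycle conjugacy of discrete abelian group actions}, Acta Math. 169 (1992), 105--130.

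\bibitem[Kr]{Kr} W. Krieger, \emph{On ergodic flows and the isomorphism of factors}, Math. Ann. 223 (1976), 19--70.

\bibitem[Ms1]{Ms1} T. Masuda, \emph{Unified approach to classification of actions of discrete amenable groups on injective factors}, arXiv:1006.1176.

\bibitem[Ms2]{Ms2} T. Masuda, \emph{Classification of outer actions of discrete amenable groupoids on injective factors}, arXiv:2008.10205.

\bibitem[Nd]{Nd} D. Naidu, \emph{Categorical Morita equivalence for group-theoretical categories}, Comm. Algebra 35 (2007), 3544--3565.

\bibitem[Ocn]{Ocn} A. Ocneanu, \emph{Actions of Discrete Amenable Groups on von Neumann Algebras}, Lecture Notes in Math. 1138, Springer, 1985.

\bibitem[St]{St} C. E. Sutherland, \emph{Cohomology and extensions of von Neumann algebras, II}, Publ. RIMS Kyoto Univ. 16 (1980), 135--174.

\bibitem[ST]{ST} C. E. Sutherland and M. Takesaki, \emph{Right inverse of the module of approximately finite dimensional factors of type} III \emph{and approximately finite ergodic principal measured groupoids}, Fields Inst. Commun. 20 (1998), 149--159.

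\bibitem[Tc]{Tc} Y. Tachikawa, \emph{On gauging finite subgroups}, SciPost Phys. 8 (2020), 015.

\bibitem[WL]{WL} C. Wang and M. Levin, \emph{Topological invariants for gauge theories and symmetry-protected topological phases}, arXiv:1412.1781.

\end{thebibliography}

\end{document}
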